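\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aM}{\mathcal{M}}
\newcommand{\oO}{\mathfrak{O}}
\newcommand{\oC}{\mathfrak{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fin}{\mathrm{Fin}_{*}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sma}{\wedge}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\HH}{HH}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cormain}{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
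\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric Smash Products Away from Small Primes]
{Symmetric smash products for derived categories away from small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P43; Secondary 55P48, 18N70}

\begin{abstract}
The derived category of an $E_{4}$ ring spectrum is symmetric monoidal.
Inverting small primes improves this theorem in two ways. For any
$E_{n}$ ring spectrum with $n\geq 4$ in which the primes less than $p$
are invertible, the homotopy $k$-category of modules is symmetric
monoidal for $k\leq (p-1)(n-3)$. For regular quotients of even
$E_{\infty}$ ring spectra with $2$ inverted, an $E_{2}$ algebra
structure, or even just its multiplication map, makes the derived
category symmetric monoidal. We obtain symmetric monoidal derived
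categories for $BP\br{n}$, $E(n)$, and $S/p^{3}$ at all odd primes.
\end{abstract}

\maketitle

\section*{Introduction}

Ring spectra are studied largely through their modules, and many of the
tools for studying modules, from traces to tensor triangular geometry,
ask for a symmetric monoidal product. An $E_{\infty}$ structure
provides one. Unfortunately, quotients of $E_{\infty}$ ring spectra are
seldom $E_{\infty}$, and quotients supply many of the basic objects of
chromatic homotopy theory. For example, Lawson \cite{Lawson} and Senger
\cite{Senger} have shown that $BP$, and $BP\br{n}$ for $n\geq 4$, admit
no $E_{\infty}$ structure. It is therefore useful to know how much
symmetry survives with less structure on the ring.

Mandell \cite{Mandell} proved that the derived category $\aD_{R}$ of
left $R$-modules is closed monoidal when $R$ is $E_{2}$, braided when
$R$ is $E_{3}$, and symmetric when $R$ is $E_{4}$. Lurie
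\cite[5.1.2.6]{HA} proved that for an $E_{n}$ ring spectrum $R$, the
$\infty$-category $\aM_{R}$ of left modules is $E_{n-1}$-monoidal. To
compare these statements, write $h_{k}\aM_{R}$ for the homotopy
$k$-category, obtained by $(k-1)$-truncating the mapping spaces, so
that $h_{1}\aM_{R}=\aD_{R}$. Lurie's theorem makes $h_{k}\aM_{R}$
symmetric monoidal for $k\leq n-3$, and the case $n=4$ is Mandell's
symmetry theorem.

This paper shows that much more is true away from small primes. We say
that an $E_{1}$ algebra $R$ over an $E_{\infty}$ ring spectrum $A$ is a
\emph{regular quotient} when $A_{*}=\pi_{*}A$ is concentrated in even
degrees and the $A_{*}$-algebra $R_{*}$ is a localization of
$A_{*}/(x_{1},x_{2},\dotsc)$ for a finite or infinite regular sequence.
For a different kind of quotient, let $A$ be arbitrary and let $x$ be an
even degree class such that the $A$-module $A/x$ has a unital
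multiplication; this is automatic when $2$ is invertible. Burklund
\cite{Burklund} constructs an $E_{q-1}$ $A$-algebra structure on
$A/x^{q}$ for each $q\geq 2$. We prove the following.

\begin{main}
Let $p$ be a prime, let $A$ be an $E_{\infty}$ ring spectrum in which
the primes less than $p$ are invertible, and let $R$ be an $E_{1}$
$A$-algebra. For $k\geq 1$, $h_{k}\aM_{R}$ is closed symmetric monoidal
with unit $R$ in each of the following cases.
\begin{enumerate}
\item[(i)] $R$ is an $E_{n}$ $A$-algebra, $n\geq 4$, and
$k\leq (p-1)(n-3)$.
\item[(ii)] $R$ is a regular quotient, there exists a map of $E_{1}$
$A$-algebras $\mu\colon R\otimes_{A}R\to R$ (as there does when $R$ is
an $E_{2}$ $A$-algebra), and $k\leq 2p-4$.
\item[(iii)] $R$ is Burklund's algebra $A/x^{q}$, $q\geq 3$, and
$k<(p-1)(q-2)$.
\end{enumerate}
The product is
$M\sma_{R}N=R\otimes_{R\otimes_{A}R}(M\otimes_{A}N)$, formed using
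$\mu$ in \textup{(ii)} and the $E_{2}$ multiplication in \textup{(i)}
and \textup{(iii)}.
\end{main}

When the multiplication comes from an $E_{2}$ structure, $\sma_{R}$ is
Mandell's product. Taking $A=S[1/(p-1)!]$, part (i) applies to every
$E_{n}$ ring spectrum in which the primes less than $p$ are invertible.
For $p=2$ it is the known range, and for odd $p$ it multiplies that
range by $p-1$. Parts (ii) and (iii) improve on Mandell's theorem
already for $k=1$: once $2$ is invertible, $E_{2}$ does the work of
$E_{4}$ for these rings.

Hahn and Wilson \cite{HW} construct $E_{3}$ $MU$-algebra forms of
$BP\br{n}$, and hence of $E(n)=BP\br{n}[v_{n}^{-1}]$. As far as we
know, $E_{3}$ remains the most that is known for general $n$, and it
gives only a braiding. The spectrum $BP$ is also an $E_{3}$
$MU$-algebra, being an $E_{4}$ retract of $MU_{(p)}$ \cite{BM}. Taking
$A=MU_{(p)}$ in (ii) and $A=S_{(p)}$ in (iii) gives the following.

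\begin{cormain}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] For $R=BP$ and for the Hahn--Wilson forms of $BP\br{n}$ and
$E(n)$ at every height $n$, $h_{2p-4}\aM_{R}$ is closed symmetric
monoidal. In particular, so is $\aD_{R}$.
\item[(b)] The derived category of the Moore spectrum $S/p^{q}$ is
closed symmetric monoidal for all $q\geq 3$.
\end{enumerate}
\end{cormain}

Combining \cite{Burklund} with \cite{Mandell} gives (b) only for
$q\geq 5$. When $n+1<2p-2$, the derived category of $BP\br{n}$ is
equivalent to that of its coefficient ring \cite{PP}, which transports
an abstract symmetric monoidal structure to it; part (a) has no
restriction on the height and concerns the product $\sma_{R}$ itself.
In Section~\ref{secsquare} we apply (ii) to rings for which only an
$E_{1}$ structure is given.

We should be clear about the scope of the theorem. We do not claim that
the symmetric structure extends the coherence data of a given
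$E_{n-1}$-monoidal structure, since the proof is free to change them.
We do not claim that $E_{2}$ suffices for arbitrary $R$, nor that the
ranges are optimal. On the other hand, by \cite{Senger}, $\aM_{BP}$
itself has no exact symmetric monoidal structure with unit $BP$. Also,
the hypothesis on $\mu$ in (ii) is the weakest possible for $A$-linear
products: by \cite[4.8.5.11]{HA}, any such product on $\aM_{R}$ that
preserves colimits in each variable and satisfies $R\sma_{R}R\simeq R$
comes from an algebra map $\mu$.

Our method is a version of Robinson's obstruction theory
\cite{Robinson}, which locates the obstructions to $E_{\infty}$
structures in the cohomology of $\Gamma$-modules. Richter
\cite{Richter} used that theory to put partial $E_{\infty}$ structures
on ring spectra such as $BP$. We apply it one categorical level higher,
to the operad of $E_{1}$ algebra maps $R^{\otimes r}\to R$. Its spaces
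turn out to be connected in case (ii), and to contain a connected
suboperad of multiplications in case (iii) after passing to Burklund's
deformation. The algebraic tools are due to Pirashvili
\cite{Pirashvili}, and the Hochschild calculation in case (ii) is a
several variable version of the one in \cite{Angeltveit}. Ranges linear
in $p$ also occur in the formality theorem of Boavida de Brito and
Horel \cite{BH} for chains on the little cubes operads, a relative of
case (i).

\section{Outline and Preliminaries}\label{secoutline}

We work with $\infty$-categories as in \cite{HA} and regard operads in
spaces as $\infty$-operads with one color. ``Algebra'' means $E_{1}$
algebra, $\hom$ denotes a mapping spectrum, and a spectrum is
\emph{$c$-connective} when its homotopy groups vanish below degree $c$.
For an algebra $R$ in a symmetric monoidal $\infty$-category $\aC$, let
$\End(R)$ be its endomorphism operad in $\Alg(\aC)$, so that
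\[
\End(R)(r)=\Map_{\Alg(\aC)}(R^{\otimes r},R).
\]
Write $\tau_{\leq k}\oO$ for the aritywise Postnikov truncation of an
operad $\oO$, and $\mathrm{Com}$ for the commutative operad. The
following proposition, proved in Section~\ref{secend}, reduces the Main
Theorem to a problem about operads.

\begin{prop}\label{propmodules}
Let $R$ be an $A$-algebra. Maps of operads $\oO\to \End(R)$ and
$\mathrm{Com}\to \tau_{\leq k}\oO$, $k\geq 1$, determine a closed
symmetric monoidal structure on $h_{k}\aM_{R}$. Its unit is $R$ and its
product is $R\otimes_{R\otimes_{A}R}(M\otimes_{A}N)$, formed using the
resulting element of $\pi_{0}\End(R)(2)$.
\end{prop}

Let $\Fin$ be the category of finite based sets, with
$\br{r}=\{*,1,\dotsc,r\}$ and $X^{\circ}=X\setminus\{*\}$. By a
\emph{$\Gamma$-module} we mean a contravariant functor $U$ from $\Fin$
to abelian groups with $U(*)=0$. Let $\epsilon_{i}$ be the endomorphism
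of $\br{r}$ sending $i$ to $*$ and fixing everything else. These are
commuting idempotents, and the \emph{cross-effect} $\cro_{r}U$ is the
image of $\prod_{i}(1-\epsilon_{i}^{*})$ on $U\br{r}$. Equivalently, it
is the intersection of the kernels of the restrictions to the subsets
$\br{r}\setminus\{i\}$. The functor $\cro_{r}$ is exact, and
\begin{equation}\label{eqcross}
U\br{r}\cong \bigoplus_{\emptyset\neq T\subset\{1,\dotsc,r\}}\cro_{|T|}U.
\end{equation}
We say that $U$ has \emph{degree at most $e$} when $\cro_{r}U=0$ for
$r>e$. Section~\ref{seccoh} defines cohomology groups $H^{*}(U)$.

Call an operad $\oO$ \emph{connected} when $\oO(0)$ is contractible and
every $\oO(r)$ is nonempty and connected. A based map
$\phi\colon X\to Y$ then induces a map
\begin{equation}\label{eqphistar}
\phi^{*}\colon \oO(Y^{\circ})\to \oO(X^{\circ}),\qquad
\theta\mapsto a\circ_{0}\bigl(\theta\circ (b_{y})_{y\in Y^{\circ}}\bigr),
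\end{equation}
where $b_{y}\in \oO(\phi^{-1}y)$ and
$a\in \oO(\{0\}\amalg (\phi^{-1}{*})^{\circ})$ are any points. By
connectivity, the homotopy class of $\phi^{*}$ is independent of these
choices and functorial in $\phi$.

\begin{defn}
An \emph{admissible filtration} of $\pi_{j}\oO$ consists of subgroups
$\pi_{j}\oO(r)=F^{1}\supset F^{2}\supset\dotsb$ for each $r$ such that
\begin{enumerate}
\item $\pi_{1}\oO(r)$ preserves each $F^{a}$ and acts trivially on
$F^{a}/F^{a+1}$ (by conjugation if $j=1$);
\item $\pi_{j}\oO(r)=\lim_{a} \pi_{j}\oO(r)/F^{a}$; and
\item the maps $\phi^{*}$ preserve the filtrations.
\end{enumerate}
\end{defn}

The quotients $F^{a}/F^{a+1}$ are then abelian and independent of base
points, and they form $\Gamma$-modules $\gr^{a}\pi_{j}\oO$. We need the
following form of the obstruction theory, which allows nonabelian
fundamental groups.

\begin{thm}\label{thmobs}
Let $\oO$ be a connected operad. Suppose that for $1\leq j\leq k$,
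$\pi_{j}\oO$ has an admissible filtration with
$H^{j+2}(\gr^{a}\pi_{j}\oO)=0$ for all $a$. Then there exists a map of
operads $\mathrm{Com}\to\tau_{\leq k}\oO$.
\end{thm}

To make the obstruction groups vanish we use the next theorem. Write
$\Div^{d}$ for the covariant functor that sends $X$ to the $d$-th
divided power of $\bZ[X]/\bZ[*]$.

\begin{thm}\label{thmvanish}
Let $U$ be a $\Gamma$-module with values in $\bZ[1/(p-1)!]$-modules.
\begin{enumerate}
\item[(a)] If $U$ has degree at most $e$ and $e<p$, then $H^{i}(U)=0$
for $i\geq e$.
\item[(b)] If $U=\Hom(\Div^{d_{1}}\otimes\dotsb\otimes \Div^{d_{m}},M)$
for a $\bZ[1/(p-1)!]$-module $M$ and $m,d_{1},\dotsc,d_{m}\geq 1$, then
$H^{i}(U)=0$ for $2\leq i\leq 2p-3$.
\end{enumerate}
\end{thm}

\subsection*{Outline}
Sections~\ref{seccoh} and~\ref{secobs} prove Theorems~\ref{thmvanish}
and~\ref{thmobs}. Section~\ref{secend} proves
Proposition~\ref{propmodules} and describes the homotopy groups of
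$\End(R)$ in terms of Hochschild cohomology. Section~\ref{secproof}
constructs a suitable operad $\oO$ for each case of the Main Theorem.
Section~\ref{secsquare} is a supplement that produces further examples
for case (ii).

\section{The Cohomology of $\Gamma$-Modules}\label{seccoh}

For $\phi\colon X\to Y$ and $y\in Y^{\circ}$, write
$X_{y}=\phi^{-1}(y)\cup\{*\}$. For a $\Gamma$-module $U$, set
\[
D_{U}(\phi)=\prod_{y\in Y^{\circ}}U(X_{y}).
\]
A map $\psi\colon X'\to X$ restricts to maps $X'_{y}\to X_{y}$ and so
induces $\psi^{*}\colon D_{U}(\phi)\to D_{U}(\phi\psi)$. A map
$\chi\colon Y\to Z$ induces $\chi_{*}\colon D_{U}(\phi)\to
D_{U}(\chi\phi)$ by
\[
(\chi_{*}u)_{z}=\sum_{\chi(y)=z}\rho_{y}^{*}u_{y},
\]
where $\rho_{y}\colon X_{z}\to X_{y}$ is the retraction that sends the
complement of $X_{y}$ to $*$. This makes $D_{U}$ a natural system on
$\Fin$, and we define $H^{*}(U)$ to be its Baues--Wirsching cohomology
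\cite{BW}. Explicitly, an $n$-cochain assigns to each string
$X_{0}\xrightarrow{\phi_{1}}\dotsb\xrightarrow{\phi_{n}}X_{n}$ an
element of $D_{U}(\phi_{n}\dotsm\phi_{1})$. The coboundary is the usual
alternating sum, with outer faces given by $\phi_{1}^{*}$ and
$(\phi_{n+1})_{*}$. The cochain complex is exact in $U$ and commutes
with products.

Dually, for a covariant functor $F$ with $F(*)=0$, we have a chain
complex
\[
C_{n}(F)=\bigoplus_{X_{0}\to\dotsb\to X_{n}}\;
\bigoplus_{y\in X_{n}^{\circ}}F((X_{0})_{y}),
\]
with homology $H_{*}(F)$, and $\Hom(C_{*}(F),M)$ is the cochain complex
of $\Hom(F,M)$. Let $T^{e}(X)=(\bZ[X]/\bZ[*])^{\otimes e}$. The second
part of the following lemma is Pirashvili's vanishing lemma
(cf.~\cite{Pirashvili}), adapted to this complex.

\begin{lem}\label{lemtensor}
The complex $C_{*}(T^{e})$ is chain homotopy equivalent to $\bZ$ for
$e=1$ and to $0$ for $e\geq 2$. If $F$ and $G$ are covariant functors
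to free abelian groups, or to $\bF_{\ell}$-vector spaces, with
$F(*)=G(*)=0$, then $H_{*}(F\otimes G)=0$.
\end{lem}

\begin{proof}
Let $J$ be the category of pairs $(X,a)$ with
$a\colon\{1,\dotsc,e\}\to X^{\circ}$, whose morphisms are based maps
commuting with $a$. Let $J'$ be the full subcategory where $a$ is not
constant. A basis element of $C_{n}(T^{e})$ is an $n$-simplex of the
nerve of $J$ whose last vertex is not in $J'$, that is, a simplex not
contained in $J'$. Comparing face maps identifies $C_{*}(T^{e})$ with
the relative chain complex of $(J,J')$. The category $J$ has the
initial object $\br{e}$, which lies in $J'$ if $e\geq 2$, and $J'$ is
empty if $e=1$. The first statement follows.

An element of $\cro_{e}F$ determines a map $T^{e}\to F$, and by the
covariant form of \eqref{eqcross} these maps are jointly surjective.
Thus $F$ and $G$ have resolutions by direct sums of the functors
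$T^{e}$ (or $T^{e}\otimes\bF_{\ell}$) with $e\geq 1$. The tensor product
of these resolves $F\otimes G$ and involves only $e\geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmvanish}(a)]
We induct on $e$. If $e=0$, then $U=0$. Otherwise let $M=\cro_{e}U$,
let $\pi\colon U\br{e}\to M$ be the projection, and let
$V=\Hom(T^{e},M)^{\Sigma_{e}}$. As $e!$ is invertible, $V$ is a summand
of $\Hom(T^{e},M)$, and so $H^{i}(V)=0$ for $i\geq 1$. Sending
$u\in U(X)$ to the function $(a\colon\br{e}\to X)\mapsto \pi(a^{*}u)$
defines a map $U\to V$. Both sides have degree at most $e$, and the map
is an isomorphism on $\cro_{e}$. Its kernel and cokernel therefore have
degree at most $e-1$, and their cohomology vanishes in degrees
$i\geq e-1$. The long exact sequences show that the cohomology of the
image, and then of $U$, vanishes for $i\geq e$.
\end{proof}

Part (b) is a form of Cartan's calculation of the stable homology of
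Eilenberg--Mac\,Lane spaces in low degrees. We give a direct argument
with Koszul complexes.

\begin{lem}\label{lemdiv}
For an odd prime $\ell$ and $d\geq 1$,
$H_{i}(\Div^{d}\otimes\bF_{\ell})=0$ for $2\leq i\leq 2\ell-3$.
\end{lem}

\begin{proof}
In this proof, all functors are evaluated on the vector space
$L=\bF_{\ell}[X]/\bF_{\ell}[*]$. For $d=1$, use
Lemma~\ref{lemtensor}. For $d\geq 2$, the composite
\begin{equation}\label{eqtimesd}
\Div^{d}\to \Div^{d-1}\otimes \Div^{1}\to \Div^{d}
\end{equation}
is multiplication by $d$, so all homology vanishes unless $\ell$
divides $d$. Let $d=\ell e$ and assume the result for $e$.

For any $c\geq 1$, we have the exact Koszul complexes
\begin{gather*}
0\to \Div^{c}\to \Div^{c-1}\otimes\Lambda^{1}\to\dotsb\to\Lambda^{c}\to 0,\\
0\to \Lambda^{c}\to \Lambda^{c-1}\otimes\Sym^{1}\to\dotsb\to\Sym^{c}\to 0.
\end{gather*}
The interior terms are acyclic by Lemma~\ref{lemtensor}, and so
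\[
H_{i}(\Lambda^{c})\cong H_{i-c+1}(\Div^{c}),\qquad
H_{i}(\Sym^{c})\cong H_{i-2c+2}(\Div^{c}).
\]
Let $Q$ be the degree $d$ part of the quotient of $\Sym(L)$ by the
$\ell$-th powers. The Koszul complex of the linear map
$L\to\Sym^{\ell}L$, $v\mapsto v^{\ell}$, gives an exact sequence
\[
0\to\Lambda^{e}\to \Sym^{\ell}\otimes\Lambda^{e-1}\to\dotsb\to
\Sym^{d-\ell}\otimes\Lambda^{1}\to\Sym^{d}\to Q\to 0.
\]
The functor $Q$ is self-dual, being the image of the norm map
$\Sym^{d}\to\Div^{d}$. Dualizing gives an exact sequence
\[
0\to Q\to\Div^{d}\to\Div^{d-\ell}\otimes\Lambda^{1}\to\dotsb\to\Lambda^{e}\to 0.
\]
Discarding the acyclic terms, we obtain exact sequences
\begin{gather*}
H_{i-2d+2}(\Div^{d})\to H_{i}(Q)\to H_{i-2e+1}(\Div^{e}),\\
H_{i}(Q)\to H_{i}(\Div^{d})\to H_{i}(\Div^{e}).
\end{gather*}
Now let $2\leq i\leq 2\ell-3$. The first group in the top line is in
negative degree. The last group in that line is zero as well: its
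degree is positive if $e=1$, the functor is acyclic if $1<e<\ell$, and
the degree is negative if $e\geq\ell$. Thus $H_{i}(Q)=0$, and the bottom
line completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmvanish}(b)]
If $m\geq 2$ or $m=d_{1}=1$, this follows from Lemma~\ref{lemtensor}.
We may therefore take $U=\Hom(\Div^{d},M)$ with $d\geq 2$ and $p$ odd.
By \eqref{eqtimesd}, $d$ annihilates $H_{*}(\Div^{d})$. By
Lemma~\ref{lemdiv} and universal coefficients, the $\ell$-primary part
of $H_{i}(\Div^{d})$ vanishes for $\ell\geq p$ and $1\leq i\leq 2p-3$.
These groups are therefore annihilated by an integer that acts
invertibly on $M$, and universal coefficients gives the result.
\end{proof}

\section{The Obstruction Theory}\label{secobs}

This section proves Theorem~\ref{thmobs}. Let $\oO_{j}\to\Fin$ be the
category of operators of $\tau_{\leq j}\oO$. The space of morphisms
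over $\phi\colon X\to Y$ is
\[
\prod_{y\in Y^{\circ}}\tau_{\leq j}\oO(\phi^{-1}y),
\]
and $\oO_{0}=\Fin$. As $\oO(1)$ is connected, every morphism over an
inert map is inert. Any section of $\oO_{k}\to\Fin$ is therefore a map
of operads $\mathrm{Com}\to\tau_{\leq k}\oO$.

Give the homotopy groups of these morphism spaces the product
filtration. Precomposition with a morphism over $\psi$ acts on each
factor by a map of the form \eqref{eqphistar}. Postcomposition with a
morphism over $\chi$, restricted to the factor indexed by $y$, is the
map $\rho_{y}^{*}$ of \eqref{eqphistar}. Composition thus preserves the
filtrations, and the $a$-th quotient of $\pi_{j}$ is the natural system
$D_{U}$ for $U=\gr^{a}\pi_{j}\oO$.

We first construct a section of $\oO_{1}$, regarded as a category
enriched in groupoids. Choose a morphism $s(\phi)$ over each $\phi$,
and for each composable pair choose a $2$-cell
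$c\colon s(\psi)s(\phi)\Rightarrow s(\psi\phi)$, using identities for
identities. For a composable triple, the two resulting $2$-cells
\[
s(\chi)s(\psi)s(\phi)\Rightarrow s(\chi\psi\phi)
\]
differ by an automorphism $z(\phi,\psi,\chi)$ of $s(\chi\psi\phi)$.
Suppose that $z$ takes values in $F^{a}$, as it does for $a=1$. The five
bracketings of a fourfold composite give five parallel $2$-cells, and
their successive ratios are, up to conjugation, the five faces of $z$.
Since $F^{a}/F^{a+1}$ is central, the reduction of $z$ modulo $F^{a+1}$
is a normalized $3$-cocycle. Changing $c$ by a normalized $2$-cochain
with values in $F^{a}$ changes this cocycle by the coboundary. As
$H^{3}(\gr^{a}\pi_{1}\oO)=0$, we can arrange that $z$ takes values in
$F^{a+1}$. The successive corrections converge by completeness, and in
the limit $z$ is trivial. Then $(s,c)$ is a pseudofunctor, which gives a
section of $\oO_{1}$.

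For the higher stages we use the theorem of Dwyer, Kan, and Smith
\cite{DKS} (see also \cite[Theorem~1.2]{HNP2}), with its obstruction
groups identified as in \cite{BB,HNP1}. It reads as follows. Let
$\mathcal{E}$ be an $\infty$-category, let $\mathcal{E}_{j}$ be the
result of $j$-truncating its mapping spaces, and let $I$ be a small
category. For $j\geq 2$, a functor $s\colon I\to\mathcal{E}_{j-1}$ lifts
to $\mathcal{E}_{j}$ if and only if a certain class vanishes in the
Baues--Wirsching group $H^{j+2}(I;D)$, where $D(\phi)$ is $\pi_{j}$ of
the mapping space of $\mathcal{E}$ based at $s(\phi)$.

For a section of $\oO_{j-1}$ with $2\leq j\leq k$, the natural system $D$
has a complete filtration whose quotients have vanishing $H^{j+2}$.
Successive approximation shows that every $(j+2)$-cocycle for $D$ is a
coboundary. The section therefore lifts to $\oO_{j}$, and
Theorem~\ref{thmobs} follows by induction.

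\section{The Endomorphism Operad}\label{secend}

\begin{proof}[Proof of Proposition~\ref{propmodules}]
The assignment $R\mapsto\aM_{R}$, with extension of scalars on maps, is
a symmetric monoidal functor from $A$-algebras to presentable $A$-linear
$\infty$-categories \cite[4.8.5.16]{HA}. The forgetful functor to
$\infty$-categories is lax symmetric monoidal, and $h_{k}$ preserves
products. We get a map from $\oO$ to the endomorphism operad of
$h_{k}\aM_{R}$. The spaces of the latter are $k$-truncated, so the map
factors through $\tau_{\leq k}\oO$. Restricting to $\mathrm{Com}$ gives a
symmetric monoidal structure with the stated unit and product. Each
functor $M\sma_{R}(-)$ preserves colimits on $\aM_{R}$ and so has a right
adjoint, and this adjunction descends to $h_{k}\aM_{R}$.
\end{proof}

Now let $\aC$ be any stable presentably symmetric monoidal
$\infty$-category. Algebra maps $f,g\colon B\to R$ make $R$ into a
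$B$-bimodule ${}_{f}R_{g}$. Write
\[
\HH(f,g)=\hom_{B\text{-}B}(B,{}_{f}R_{g})=\Tot\hom(B^{\otimes\bullet},R)
\]
for its Hochschild cohomology spectrum, and $\HH^{+}(f,g)$ for the fiber
of the projection to $\hom(\one,R)$. The following description of paths
is well known.

\begin{lem}\label{lempaths}
The space of paths between $f$ and $g$ in $\Map_{\Alg(\aC)}(B,R)$ is the
fiber over $1$ of
$\Omega^{\infty}\HH(f,g)\to\Omega^{\infty}\hom(\one,R)$. For $f=g$,
composition of loops corresponds to the cup product.
\end{lem}

\begin{proof}
The functor taking an algebra to its $\aC$-linear category of right
modules, pointed by the algebra itself, is fully faithful
\cite[4.8.5.11]{HA}. Colimit preserving $\aC$-linear functors between
module categories are bimodules \cite[4.8.4.1]{HA}. A path is therefore
a map of $(B,R)$-bimodules ${}_{g}R\to{}_{f}R$ together with an
identification of the underlying right $R$-module map with the identity;
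such a map is automatically an equivalence. Since
${}_{g}R=B\otimes_{B}R$, adjunction identifies the spectrum of bimodule
maps with $\HH(f,g)$. Composition of bimodule maps is the cup product.
\end{proof}

In particular, for $j\geq 1$,
\begin{equation}\label{eqpij}
\pi_{j}(\Map_{\Alg(\aC)}(B,R),f)\cong\pi_{j-1}\HH^{+}(f,f).
\end{equation}
Here $\HH^{+}(f,f)$ is a nonunital ring spectrum. For $j=1$, we write the
loop corresponding to $u$ as $1+u$; loops multiply accordingly and act
on homotopy groups by conjugation. Hence a complete filtration of
$\pi_{*}\HH^{+}(f,f)$ with $F^{1}$ the whole ring and
\begin{equation}\label{eqmult}
F^{1}F^{a}+F^{a}F^{1}\subset F^{a+1}
\end{equation}
satisfies the first two conditions for admissibility.

For the third condition, note that in $\End(R)$ the map $\phi^{*}$ is
built from precomposition with a fixed algebra map, tensoring with an
identity map, and postcomposition with a fixed algebra map. Each of
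these acts on loops through the corresponding map of cosimplicial
objects $\hom(B^{\otimes\bullet},R)$. (Tensoring with the identity of
$R'$ sends an $n$-cochain to its tensor product with the $n$-fold
multiplication of $R'$.)

\section{Proof of the Main Theorem}\label{secproof}

In each case we construct a connected operad $\oO$ and a map
$\oO\to\End(R)$ that sends $\oO(2)$ to the component of the given
multiplication. We then check the hypothesis of Theorem~\ref{thmobs}.
Proposition~\ref{propmodules} completes the argument.

\subsection{The Little Cubes Case}\label{seccubes}

Let $R$ be an $E_{n}$ $A$-algebra, $n\geq 4$. Dunn additivity
\cite[5.1.2.2]{HA} gives a map $\oC_{n-1}\to\End(R)$ from the little
$(n-1)$-cubes operad. Let $L$ be the localization of spaces with respect
to the degree $\ell$ self-maps of $S^{2}$ for the primes $\ell<p$. It
preserves finite products, and on simply connected spaces it is the
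usual localization away from these primes \cite[Chapter~1]{Farjoun}. A
space is local exactly when these primes act invertibly on $\pi_{j}$ for
$j\geq 2$ at all base points. By \eqref{eqpij}, the spaces of $\End(R)$
are local. Our map therefore factors through the aritywise localization
$\oO=L\oC_{n-1}$.

The space $\oC_{n-1}(r)$ is equivalent to the configuration space of $r$
points in $\bR^{n-1}$. It is simply connected, so the one step filtration
of $\pi_{j}\oO$ is admissible. We claim that
\begin{equation}\label{eqconf}
\cro_{r}\pi_{j}\oC_{n-1}=0\qquad\text{for } j\leq (r-1)(n-3).
\end{equation}
Forgetting the last point is a fibration with a section, whose fiber is
a wedge of $r-1$ copies of $S^{n-2}$. An element of the cross-effect is
thus an element of $\pi_{j}$ of this wedge that dies when any one of the
spheres is collapsed. By the Hilton--Milnor theorem, such elements lie
in the summands $\pi_{j}S^{w(n-3)+1}$ indexed by basic products of length
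$w$ involving all $r-1$ letters. Since $w\geq r-1$, the claim follows.

For $1\leq j\leq (p-1)(n-3)$, \eqref{eqconf} shows that $\pi_{j}\oO$ has
degree at most $\min(p-1,j)$. Theorem~\ref{thmvanish}(a) then gives
$H^{j+2}(\pi_{j}\oO)=0$. This proves (i).

\subsection{The Regular Quotient Case}\label{secregular}

The Whitehead tower $X\mapsto\tau_{\geq\bullet}X$ is a lax symmetric
monoidal functor from spectra to filtered spectra. Let $\aC$ be the
$\infty$-category of filtered modules over $\tau_{\geq\bullet}A$, and let
$\tilde R=\tau_{\geq\bullet}R$, an algebra in $\aC$. The colimit is a
symmetric monoidal functor $\aC\to\aM_{A}$ taking $\tilde R$ to $R$. The
associated graded is a symmetric monoidal functor from $\aC$ to the
derived $\infty$-category of graded $A_{*}$-modules, taking $\tilde R$ to
$R_{*}$. We take $\oO=\End(\tilde R)$. The map $\mu$ induces an algebra
map $\tilde R\otimes\tilde R\to\tilde R$, so every $\oO(r)$ is nonempty.

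Let $B=\tilde R^{\otimes X^{\circ}}$ with $X^{\circ}$ nonempty. Then
$\gr B$ is a derived tensor power of $R_{*}$ over $A_{*}$. It is
connective, with $H_{0}=R_{*}$ because $A_{*}\to R_{*}$ is an epimorphism
of rings. For the same reason, the space of algebra maps from $\gr B$ to
the discrete algebra $R_{*}$ is contractible. Thus every
$f\in\oO(X^{\circ})$ has the multiplication map as its associated graded.

For $f,g\in\oO(X^{\circ})$, shifting the filtration on the target
$\tilde R$ exhibits $\HH(f,g)$ as the term $F^{0}$ of a filtered spectrum
$F^{t}\HH(f,g)$. This filtration is complete because that of $\tilde R$
is, and it is multiplicative when $f=g$. The group $\pi_{i}\gr^{t}$ is
the part of the derived Hochschild cohomology of $\gr B$ over $A_{*}$,
with coefficients in $R_{*}$, in cohomological degree $t-i$ and internal
degree $t$.

We compute these groups. Let
\[
P=R_{*}\otimes^{\mathbb{L}}_{R_{*}\otimes^{\mathbb{L}}_{A_{*}}R_{*}}R_{*}
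\]
be the derived Hochschild chains of $R_{*}$, an augmented commutative
$R_{*}$-algebra. The Hochschild cochains of $\gr B$ are the derived
$R_{*}$-linear dual of the tensor power $P^{\otimes X^{\circ}}$ over
$R_{*}$. By the description at the end of Section~\ref{secend}, the map
$\phi^{*}$ is dual to the map of tensor powers that multiplies the
factors over each point of $Y^{\circ}$ and applies the augmentation to
the factors over $*$.

The Koszul complex of $x_{1},x_{2},\dotsc$ identifies
$R_{*}\otimes^{\mathbb{L}}_{A_{*}}R_{*}$ with an exterior algebra over
$R_{*}$, with zero differential. Tate's resolution \cite{Tate} then
identifies $P$ with the divided power algebra over $R_{*}$ on generators
of homological degree $2$ and internal degrees $|x_{i}|$. Consequently
the Hochschild cohomology vanishes in odd cohomological degrees and in
odd internal degrees. It is $R_{*}$ in cohomological degree $0$. In
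cohomological degree $2a>0$ and internal degree $t$, it is the
$\Gamma$-module
\begin{equation}\label{eqgr}
\prod_{\sum d_{i}=a}
\Hom\Bigl(\bigotimes_{d_{i}>0}\Div^{d_{i}},\;
R_{t+\sum d_{i}|x_{i}|}\Bigr).
\end{equation}
Passing to $\HH^{+}$ removes cohomological degree $0$.

It follows that each $\gr^{t}\HH^{+}(f,g)$ has homotopy only in even
degrees. The towers of finite quotients $F^{t}/F^{t'}$ are therefore
surjective on homotopy. By completeness, $F^{t}\HH^{+}(f,g)$ has homotopy
only in even degrees, and the induced filtration on its homotopy groups
is complete with the quotients just computed.

In particular $\pi_{-1}\HH^{+}(f,g)=0$, so $1$ lifts to $\HH(f,g)$. By
Lemma~\ref{lempaths}, $\oO$ is connected. By \eqref{eqpij},
$\pi_{j}\oO=0$ for $j$ even. For $j$ odd, set
\[
F^{a}\pi_{j}\oO=\pi_{j-1}F^{j-1+2a}\HH^{+}(f,f).
\]
Then $F^{1}$ is the whole group, \eqref{eqmult} holds, and the maps
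$\phi^{*}$ preserve the filtration, so it is admissible. Its $a$-th
quotient is \eqref{eqgr} with $t=j-1+2a$. An odd $j\leq 2p-4$ satisfies
$3\leq j+2\leq 2p-3$, and Theorem~\ref{thmvanish}(b) gives
$H^{j+2}(\gr^{a}\pi_{j}\oO)=0$. This proves (ii).

\subsection{The Moore Spectrum Case}\label{secmoore}

We recall the construction of $A/x^{q}$ from \cite[\S\S4--5]{Burklund},
which builds on \cite{PP}. There is a stable presentably symmetric
monoidal $\infty$-category $\aC$, a colimit preserving symmetric monoidal
functor $\aC\to\aM_{A}$, and a symmetric monoidal functor $\nu$ from
finite $A$-modules to $\aC$ that preserves finite sums and lifts the
inclusion. For $q\geq 2$, the algebra $A/x^{q}$ is the image of an
$E_{q-1}$ algebra $\tilde R$ in $\aC$ with the following properties.
\begin{enumerate}
\item[(B1)] The cofiber $\bar R$ of the unit $\one\to\tilde R$ is
$\Sigma^{1-q}\nu N$ for a finite $A$-module $N$.
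\item[(B2)] $[\Sigma^{-s}\nu N',\tilde R]=0$ for every finite $A$-module
$N'$ and every $s\geq q$.
\end{enumerate}
The primes less than $p$ act invertibly on $\one=\nu A$ and hence on all
objects of $\aC$.

Let $q\geq 3$. For $w\geq a$, the group
$\pi_{i}\Sigma^{-a}\hom(\bar R^{\otimes w},\tilde R)$ is of the form in
(B2) with $s=w(q-1)-a-i\geq w(q-2)-i$. Therefore
\begin{equation}\label{eqconn}
\Sigma^{-a}\hom(\bar R^{\otimes w},\tilde R)
\text{ is $\bigl((w-1)(q-2)-1\bigr)$-connective}.
\end{equation}

For $T\subset\{1,\dotsc,r\}$, let $B_{T}=\tilde R^{\otimes T}$, and let
$\bar B_{T}$ be the cofiber of its unit. The $a$-th layer of the $\Tot$
tower for the Hochschild cohomology of $B_{T}$ is
\[
L_{a}(T)=\Sigma^{-a}\hom(\bar B_{T}^{\otimes a},\tilde R).
\]
Filter each factor $\tilde R$ by its unit. Then $\bar B_{T}^{\otimes a}$
has a finite filtration with one quotient $\bar R^{\otimes E}$ for each
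subset $E\subset\{1,\dotsc,a\}\times T$ that meets every row. The total
cofiber of the $r$-cube $T\mapsto \bar B_{T}^{\otimes a}$ retains the
subsets of $\{1,\dotsc,a\}\times\{1,\dotsc,r\}$ that also meet every
column, and these have $|E|\geq\max(a,r)$. By \eqref{eqconn}, the
connectivity of $L_{a}(T)$ tends to infinity with $a$, and
\begin{equation}\label{eqtfib}
\text{the total fiber of $T\mapsto L_{a}(T)$ is
$\bigl((r-1)(q-2)-1\bigr)$-connective}.
\end{equation}

Let $\oO(r)\subset\End(\tilde R)(r)$ be the union of the components of
maps whose restriction to each tensor factor is homotopic to the
identity. These form a suboperad, and they contain the iterated
multiplications of the $E_{2}$ structure.

To see that $\oO$ is connected, let $f,g\in\oO(r)$ and consider the cube
$H(T)=\HH(f|_{B_{T}},g|_{B_{T}})$. Homotopies between the restrictions of
$f$ and $g$ to the individual factors define a point of
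$\Omega^{\infty}\lim_{|T|\leq 1}H(T)$ over $1$. The fiber of
\[
H(\{1,\dotsc,r\})\to\lim_{|T|\leq 1}H(T)
\]
is a finite extension of the total fibers of the subcubes on subsets of
size at least $2$. These are $0$-connective by \eqref{eqtfib}, since the
connectivity of the layers tends to infinity. The point therefore lifts,
and $f\simeq g$ by Lemma~\ref{lempaths}.

Filter $\pi_{j}\oO=\pi_{j-1}\HH^{+}(f,f)$ by the $\Tot$ tower. The
filtration is finite in each degree, the cup product satisfies
\eqref{eqmult}, and the maps $\phi^{*}$ act on the whole tower. The
filtration is thus admissible, and $\gr^{a}\pi_{j}\oO$ is a subquotient of
the $\Gamma$-module $X\mapsto\pi_{j-1}L_{a}(X^{\circ})$. By the splitting
\eqref{eqcross}, the $r$-th cross-effect of this $\Gamma$-module is
$\pi_{j-1}$ of the total fiber in \eqref{eqtfib}. It vanishes when
$j<(r-1)(q-2)$.

For $j<(p-1)(q-2)$, we conclude that $\gr^{a}\pi_{j}\oO$ has degree at
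most $\min(p-1,j+1)$. Theorem~\ref{thmvanish}(a) gives
$H^{j+2}(\gr^{a}\pi_{j}\oO)=0$. This proves (iii) and completes the proof
of the Main Theorem.

\section{The Quotient by a Square}\label{secsquare}

Part (iii) of the Main Theorem omits $q=2$, where Burklund's theorem
provides only an $E_{1}$ structure and the results of \cite{Mandell} give
no product on the derived category. We show that the map required in part
(ii) nevertheless exists.

\begin{prop}\label{propsquare}
Burklund's algebra $R=A/x^{2}$ admits a map of $A$-algebras
$R\otimes_{A}R\to R$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{secmoore} with $q=2$. The algebra
$\tilde R$ is constructed in \cite[\S2]{Burklund} as the colimit of a
sequence of algebras $\one=R^{0}\to R^{1}\to\dotsb$. Here $R^{m}$ is
obtained from $R^{m-1}$ by attaching an $E_{1}$ cell along a map out of
\[
X_{m}=\Sigma^{-2}(\Sigma\bar R)^{\otimes m}=\Sigma^{-2}\nu(N^{\otimes m}).
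\]
Let $Z$ be the Hochschild cohomology of $\tilde R$ internal to $\aC$. It
is the centralizer of the identity map \cite[\S5.3.1]{HA}, and so it is
an algebra equipped with an algebra map $Z\otimes\tilde R\to\tilde R$. The
spectrum $\hom(X_{m},Z)$ is the limit of a $\Tot$ tower with layers
\[
\Sigma^{-a}\hom(X_{m}\otimes\bar R^{\otimes a},\tilde R)
=\hom(\Sigma^{-2}\nu(N^{\otimes (m+a)}),\tilde R),\qquad a\geq 0.
\]
These are $1$-connective by (B2). The stages of the tower are then
$1$-connective and its maps are surjective on $\pi_{1}$, so
$[X_{m},Z]=0$. The unit of $Z$ therefore extends over all the cells to an
algebra map $\tilde R\to Z$. The image in $\aM_{A}$ of the composite
$\tilde R\otimes\tilde R\to Z\otimes\tilde R\to\tilde R$ is the required
map.
\end{proof}

A tensor product of algebras admitting such maps admits one too, and the
squares of the terms of a regular sequence form a regular sequence. Part
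(ii) of the Main Theorem now gives the following.

\begin{cor}
Let $p$ be an odd prime, and let $A$ be an $E_{\infty}$ ring spectrum with
homotopy in even degrees in which the primes less than $p$ are invertible.
For any regular sequence $x_{1},\dotsc,x_{m}$ in $A_{*}$, the quotient
$R=A/(x_{1}^{2},\dotsc,x_{m}^{2})$ has an $E_{1}$ $A$-algebra structure
for which $h_{2p-4}\aM_{R}$, and hence $\aD_{R}$, is closed symmetric
monoidal.
\end{cor}

\end{document}
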